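\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcounter{claim}[section]
\newenvironment{claim}
  {\par\smallskip\refstepcounter{claim}\noindent\textsl{Claim \theclaim}. \ignorespaces}
  {\hfill$\triangle$\par\smallskip}
\newcommand{\claimproof}{\par\noindent\textsl{Proof}. }

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\seqs}{2^{<\omega}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[The fixed-point property is not Borel]
{The fixed-point property of tree-like and of locally connected continua is not Borel}
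\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fixed-point property is complete coanalytic for tree-like
continua and for locally connected continua of dimension two.
Hence in neither class can it be characterized by a Borel, or even an analytic,
condition.
In the second result the dimension cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Which continua have the fixed-point property?
For locally connected continua that are one-dimensional or planar the answer
goes back to Borsuk~\cite{Bo1}: exactly the absolute retracts.
For locally connected continua in general, and for tree-like continua, the
expected criteria failed.
Borsuk found, in~\cite{Bo2}, an acyclic locally connected continuum without the
fixed-point property, and Bellamy, answering a question from~\cite{Bi}, found a
tree-like one in~\cite{Be}.
Many sufficient conditions and many further examples have appeared since, see
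the survey~\cite{H2}, but no characterization in either class.

We show that the problem of finding one has a negative solution, in the sense
of descriptive set theory.
The definition of the fixed-point property quantifies over all self-maps and is
coanalytic.
A criterion that refers only to finite open covers and their nerves would be
Borel; one that asks for the existence of a map or an inverse sequence, subject
to Borel conditions, would be analytic.
We prove that the property is \emph{complete} coanalytic both for tree-like
continua and for two-dimensional locally connected continua, so that there are
no criteria of these kinds.

The complexity of many other classes of continua is known,
see~\cite{CDM} and~\cite{Da}.
The results closest to ours are Becker's theorem that the simply connected
compact subsets of the plane form a complete coanalytic set
(\cite{Bec}, \cite[33.17]{Ke}), and Hagopian's theorem that an arcwise connected
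plane continuum has the fixed-point property if and only if it is simply
connected~\cite{H1}.
In view of these we claim no novelty for the bare statement that the
fixed-point property of plane continua is complete coanalytic.
They do not reach our two classes: tree-like continua contain no loops, and
locally connected plane continua fall under Borsuk's theorem.
We know of no earlier result on the complexity of the property in either class.

\section{Preliminaries}

All spaces are separable and metrizable, and all maps are continuous.
Single points count as tree-like and as locally connected continua.

\subsection{Complexity}

We write $Q$ for the Hilbert cube and $\cC(Q)$ for the space of its
subcontinua, with the Hausdorff metric.
The tree-like, the locally connected and the two-dimensional continua form
Borel subsets of~$\cC(Q)$, see~\cite{CDM}.

By Tietze's theorem $X\in\cC(Q)$ lacks the fixed-point property if and only if
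there is a map $\varphi:Q\to Q$ such that $\varphi[X]\subseteq X$ and
$\varphi(x)\neq x$ for all $x\in X$.
The first condition on the pair $(X,\varphi)$ is closed and the second is open.
Thus the continua with the fixed-point property form a coanalytic set.

Let $C\subseteq[0,1]$ be the middle-thirds Cantor set and $\cK$ the space of its
nonempty compact subsets.
By a theorem of Hurewicz, \cite[27.5]{Ke}, the countable members of $\cK$ form a
complete coanalytic set; in particular this set is not analytic.
We say that continua $X_K$, for $K\in\cK$, \emph{depend continuously} on $K$ if
they lie in one compact space, which we then embed in~$Q$, and
$K\mapsto X_K$ is continuous.
To prove that the fixed-point property is complete coanalytic in one of our
classes it suffices to find such continua in that class for which $X_K$ has the
fixed-point property if and only if $K$ is countable.

\subsection{Tree-like and terminal continua}

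We refer to~\cite{Na} for basic continuum theory.
A \emph{$\lambda$-dendroid} is a hereditarily decomposable and hereditarily
unicoherent continuum.
Ma\'nka proved in~\cite{Man} that every $\lambda$-dendroid has the fixed-point
property.

\begin{lemma}\label{lem:tree}
Let $\pi$ map a compact space $X$ of dimension at most one onto a tree-like
continuum~$Y$, and assume that its fibers are tree-like continua.
Then $X$ is a tree-like continuum.
If $G$ is a subcontinuum of~$Y$, and $G$ and all fibers are hereditarily
decomposable, then $\pi^{-1}[G]$ is a $\lambda$-dendroid.
\end{lemma}

\begin{proof}
A continuum of dimension at most one is tree-like if and only if it has trivial
shape~\cite{CC}, and a surjection between finite-dimensional compacta whose
fibers have trivial shape is a shape equivalence~\cite{Sh}.
This gives the first statement, and so $X$ is hereditarily unicoherent.

Let $A$ be a nondegenerate subcontinuum of~$\pi^{-1}[G]$.
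If $A$ lies in a fiber then it is decomposable.
If not, write $\pi[A]$ as the union of two proper subcontinua.
By hereditary unicoherence $\pi$ is monotone on~$A$, so their preimages in $A$
are proper subcontinua that cover~$A$.
\end{proof}

A subcontinuum $T$ of $X$ is \emph{terminal} if every subcontinuum of $X$ that
meets both $T$ and $X\setminus T$ contains~$T$.
The next lemma is our main tool for controlling arbitrary maps.

\begin{lemma}\label{lem:terminal}
Let $T$ be terminal in~$X$, let $\mu$ be a monotone map of a continuum $A$ onto
a locally connected continuum~$G$, and let $f:A\to X$ be a map whose image meets
both $T$ and $X\setminus T$.
\begin{enumerate}
\item There is $u\in G$ with $T\subseteq f[\mu^{-1}(u)]$.
\item If $T$ is nondegenerate and the fibers of $\mu$ are locally connected,
      then there is $u\in G$ with $T=f[\mu^{-1}(u)]$.
      In particular $T$ is locally connected.
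\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails.
By compactness every $u\in G$ has a neighborhood~$O$, which we may take to be a
continuum, such that $f[\mu^{-1}[O]]$ does not contain~$T$.
This image is a continuum, so it is contained in $T$ or disjoint from~$T$.
The two cases split $G$ into disjoint open sets.
Hence $f[A]$ is contained in $T$ or disjoint from~$T$, a contradiction.

For (2) take $u$ as in~(1).
If $f[\mu^{-1}(u)]$ met $X\setminus T$ then (1), applied to the identity map of
$\mu^{-1}(u)$, would show that the image of a single point contains~$T$.
\end{proof}

\subsection{Strings of beads}

For $s\in\seqs$ let $I_s$ be the usual interval of length $3^{-|s|}$ in the
construction of~$C$, let $J_s$ be its closed middle third, and let $m_s$ be its
midpoint.
The $J_s$ are pairwise disjoint and their union is dense in~$[0,1]$.
We order $\seqs$ by putting $s<t$ if $m_s<m_t$; this order is isomorphic
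to~$\QQ$.
A set $D\subseteq\seqs$ is \emph{scattered} if it contains no copy of~$\QQ$.

Let $\Acc(D)\subseteq C$ be the set of accumulation points of $\{m_s:s\in D\}$.
For $K\in\cK$ put
\[
D(K)=\{s:I_s\cap K\neq\emptyset\}.
\]
Then $\Acc(D(K))=K$.
As $I_s\cap C$ is clopen in~$C$, the map $K\mapsto D(K)$ is continuous for the
product topology on the power set of~$\seqs$.

\begin{lemma}\label{lem:scattered}
The set $D$ is scattered if and only if $\Acc(D)$ is countable.
\end{lemma}

\begin{proof}
A copy of $\QQ$ in $D$ has uncountably many nonempty initial segments without a
largest element.
Their suprema in $[0,1]$ are distinct points of~$\Acc(D)$.

Conversely, let $O$ be an open interval in which $\Acc(D)$ is uncountable.
Take three condensation points $x<y<z$ of $\Acc(D)$ in~$O$, and $s\in D$ with
$x<m_s<z$.
Then $\Acc(D)$ is uncountable in both components of $O\setminus\{m_s\}$.
Repeating this yields a subset of $D$ ordered like the dyadic rationals.
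\end{proof}

A \emph{bead} is a continuum in $[0,1]\times\RR^k$ that meets
$\{0,1\}\times\RR^k$ in exactly the points $(0,0)$ and $(1,0)$, its \emph{ends}.
Fix a \emph{special} bead~$B$, a \emph{plain} bead~$E$, and a map
$\theta:B\to E$ that fixes the ends.
Let $B_s$ and $E_s$ be their images under the similarity
$x\mapsto(\min J_s,0)+3^{-|s|-1}x$.
The \emph{string} determined by $D$ is the continuum
\[
A(D)=(C\times\{0\})\cup\bigcup_{s\in D}B_s\cup\bigcup_{s\notin D}E_s .
\]
It depends continuously on~$D$.
We write $p$ for the projection onto the first coordinate and we put
$W=A(\seqs)$.

The diameters of the beads tend to zero.
Hence a function between strings is continuous if it is the identity on
$C\times\{0\}$ and maps every bead continuously into the bead in the same
position.
For example, applying $\theta$ to the beads $B_s$ with $s\notin D$ defines a map
$\theta_D:W\to A(D)$.
For a map in the other direction we need a large~$D$.

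\begin{lemma}\label{lem:h}
If $D$ is not scattered then there is a map $h:A(D)\to W$ that fixes $(0,0)$ and
$(1,0)$, maps $C\times\{0\}$ into itself, and maps each bead either to a point
of $C\times\{0\}$ or, by the natural similarity, onto a bead of~$W$.
\end{lemma}

\begin{proof}
Take $D'\subseteq D$ and an order isomorphism $e:D'\to\seqs$.
Let $h_0:[0,1]\to[0,1]$ be the increasing affine map of $J_s$ onto $J_{e(s)}$
for $s\in D'$, and for all other $u$ let
\[
h_0(u)=\sup\{\max J_{e(s)}:s\in D',\ m_s<u\},
\]
where $\sup\emptyset=0$.
These other values lie in~$C$, and $h_0$ is constant on $J_s$ if $s\notin D'$.
The function $h_0$ is nondecreasing and has dense range, so it is continuous and
fixes $0$ and~$1$.

Let $h$ map $B_s$ onto $B_{e(s)}$ by the natural similarity if $s\in D'$, and
put $h(x)=(h_0(p(x)),0)$ elsewhere.
The first coordinate of $h$ is $h_0\circ p$.
The remaining part of $h$ is a sum of disjointly supported continuous functions,
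one for each $s\in D'$, whose norms tend to zero.
So $h$ is continuous.
\end{proof}

\subsection{Necklaces}

For $K\in\cK$ put $K^+=\{0\}\cup\bigcup_{n\ge1}3^{-n}(2+K)$; this is a member of
$\cK$ that depends continuously on~$K$.
The \emph{necklace}
\[
N_K=A(D(K))\cup\bigl(A(D(K^+))+(1,0)\bigr)\subseteq(\RR/2\ZZ)\times\RR^k
\]
consists of two strings that meet only in $(0,0)$ and $(1,0)$.
It too depends continuously on~$K$.
The limits of convergent sequences of distinct special beads of $N_K$ form the
set
\[
\Omega_K=\bigl(K\cup(1+K^+)\bigr)\times\{0\}.
\]

\begin{lemma}\label{lem:rho}
If $K$ is uncountable then $N_K$ has a fixed-point free self-map~$\rho$.
\end{lemma}

\begin{proof}
Neither $D(K)$ nor $D(K^+)$ is scattered.
Compose the maps from Lemma~\ref{lem:h} with $\theta_{D(K^+)}$ and
$\theta_{D(K)}$ respectively, and translate.
The result maps each of the two strings into the other and interchanges their
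two common points.
\end{proof}

\begin{lemma}\label{lem:top}
Let $K$ be countable and let $f$ be a self-map of a space that
contains~$\Omega_K$.
If $\Omega_K\subseteq f[\Omega_K]$ then $f$ has a fixed point.
\end{lemma}

\begin{proof}
Let $K^{(\alpha)}$ be the last nonempty Cantor--Bendixson derivative of~$K$.
By induction $(K^+)^{(\beta)}=(K^{(\beta)})^+$ for $\beta\le\alpha$, so
$(K^+)^{(\alpha+1)}=\{0\}$.
Hence $\Omega_K^{(\alpha+1)}$ is a single point.
It is fixed by~$f$ because
$\Omega_K^{(\beta)}\subseteq f[\Omega_K^{(\beta)}]$ for all~$\beta$, as we now
show by induction.

A point $x$ of $\Omega_K^{(\beta+1)}$ is a limit of distinct points of
$\Omega_K^{(\beta)}$.
These have distinct preimages in $\Omega_K^{(\beta)}$, and a cluster point of
the preimages lies in $\Omega_K^{(\beta+1)}$ and is mapped to~$x$.
At limit stages use that $f$ commutes with decreasing intersections of compact
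sets.
\end{proof}

\section{Plane continua}\label{sec:plane}

We begin with the simplest case, which provides the building blocks for the
tree-like examples.
In this section and the next $E$ is the segment $[0,1]\times\{0\}$, the special
bead $B$ is the closure of the graph of
\[
u\mapsto\sin\frac{\pi}{2u-1}\qquad(0\le u\le1,\ u\neq\tfrac12),
\]
and $\theta$ is the vertical projection.

The only nondegenerate fibers of $p:A(D)\to[0,1]$ are the arcs
$\Lambda_s=p^{-1}(m_s)$ with $s\in D$; we call them \emph{layers}.
Layers are terminal, in strings as well as in necklaces.
Indeed, a continuum that meets $\Lambda_s$ and its complement contains the part
of the graph over a one-sided neighborhood of~$m_s$, and hence
contains~$\Lambda_s$.
Strings and necklaces are one-dimensional by the countable sum theorem.
By Lemma~\ref{lem:tree} every string is a tree-like $\lambda$-dendroid.

\begin{theorem}\label{thm:plane}
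The necklace $N_K$ is a plane continuum that contains no simple closed curve.
It has the fixed-point property if and only if $K$ is countable.
\end{theorem}

\begin{proof}
The necklace lies in an annulus, and it is not locally connected.
The points outside the layers are dense, so no proper subcontinuum projects onto
the whole circle $\RR/2\ZZ$.
By Lemma~\ref{lem:tree} all proper subcontinua are $\lambda$-dendroids.
This proves the first statement, and Lemma~\ref{lem:rho} takes care of
uncountable~$K$.

Let $K$ be countable and let $f$ be a self-map of~$N_K$.
If $f$ is not onto then it maps the $\lambda$-dendroid $f[N_K]$ into itself and
so has a fixed point.
If $f$ is onto then by Lemma~\ref{lem:terminal}(2) every layer is the image of
a layer.
A point of $\Omega_K$ is the limit of a sequence of distinct layers.
These are the images of distinct layers, a subsequence of which converges to a
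point of~$\Omega_K$.
Thus $\Omega_K\subseteq f[\Omega_K]$ and Lemma~\ref{lem:top} applies.
\end{proof}

\section{Tree-like continua}\label{sec:tree}

The map of Lemma~\ref{lem:rho} goes around a circle, and in a tree-like
continuum there is no room for that.
We use a shift along an orbit instead, and we let $K$ decide whether the whole
space can be retracted onto the part where the shift is defined.

\begin{theorem}\label{thm:tree}
There are a tree-like continuum $X$ without the fixed-point property and
tree-like continua $X_K\supseteq X$, depending continuously on $K\in\cK$, such
that
\begin{enumerate}
\item if $K$ is uncountable then $X$ is a retract of $X_K$; and
\item if $K$ is countable then $X_K$ has the fixed-point property.
\end{enumerate}
\end{theorem}

As retracts inherit the fixed-point property, this gives our first main result.

\begin{corollary}
The tree-like continua with the fixed-point property form a complete coanalytic
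subset of~$\cC(Q)$.\qed
\end{corollary}

The proof of the theorem needs two ingredients.

\subsection{Bellamy's second example}

Using the inverse limit technique of Fugate and Mohler~\cite{FM}, Bellamy
obtained in~\cite{Be} a tree-like continuum $Y$ with a fixed-point free
homeomorphism $g:Y\to Y$ such that every nondegenerate proper subcontinuum of
$Y$ is an arc; see also~\cite{H3}.
We use nothing else about $Y$ and~$g$.
Note that $Y$ is indecomposable, for otherwise it would be a $\lambda$-dendroid.

\begin{lemma}\label{lem:orbit}
Some point of $Y$ is not periodic under~$g$.
\end{lemma}

\begin{proof}
Suppose that all points are periodic.
By the Baire category theorem some power $g^n$, with $n\ge1$, is the identity on
a nonempty open set~$O$.
Fix $x\in O$ and let $y\neq x$ be a point of $O$ in the composant of~$x$.
There is a unique arc from $x$ to~$y$.
On this arc $g^n$ is an increasing homeomorphism with all points periodic, hence
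the identity.
Composants are dense, so the closure of the union of these arcs is a
subcontinuum that contains~$O$.
As $Y$ is indecomposable this subcontinuum is~$Y$, and $g^n$ is the identity.

Thus some power of $g$ has prime order, say~$\ell$.
By Smith's theorem, \cite[III.7]{Br}, the fixed-point set of a homeomorphism of
order $\ell$ of a finite-dimensional $\ZZ_\ell$-acyclic compactum is
$\ZZ_\ell$-acyclic, hence nonempty and connected.
In our case this set is a proper subcontinuum of~$Y$, so an arc or a point, and
it is invariant under~$g$.
Then $g$ has a fixed point, a contradiction.
\end{proof}

\subsection{A fan of strings}

The following lemma is a strong converse of Lemma~\ref{lem:h}.

\begin{lemma}\label{lem:small}
If $D$ is scattered then every nonconstant map $f:A(D)\to W$ has its image
inside a single bead.
\end{lemma}

\begin{proof}
Suppose not, and let $[\alpha,\beta]$ be the image of $p\circ f$.
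Then $(\alpha,\beta)$ meets~$C$, so it contains some~$I_t$.
Choose $x_0$ and $x_1$ with $p(f(x_0))=\alpha$ and $p(f(x_1))=\beta$.
We assume that $p(x_0)\le p(x_1)$; the other case is symmetric.
For $u\ge p(x_0)$ let $A_u$ be the continuum $p^{-1}\bigl[[p(x_0),u]\bigr]$.

Let $s$ extend~$t$.
The image of $A_{p(x_1)}$ meets the layer $\Lambda_s$ of~$W$, so there is a
least $u$ such that $f[A_u]$ meets~$\Lambda_s$; call it~$u(s)$.
Since $f(x_0)\notin\Lambda_s$, Lemma~\ref{lem:terminal}(2) gives a fiber of $p$
in $A_{u(s)}$ that is mapped onto~$\Lambda_s$.
By minimality it is the fiber over~$u(s)$.
It follows that $s\mapsto u(s)$ is injective and, because this fiber is
nondegenerate, that $u(s)\in\{m_r:r\in D\}$.

If $s<s'$ both extend $t$ then the projection of the continuum $f[A_{u(s')}]$
contains $\alpha$ and $m_{s'}$, hence~$m_s$, and so $u(s)\le u(s')$.
We have embedded the extensions of~$t$, which are ordered like~$\QQ$, into~$D$.
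This is a contradiction.
\end{proof}

Let $K\in\cK$.
For $n\ge1$ put
\[
D_n=\{s:|s|<n\}\cup\{t^\frown s:|t|=n,\ s\in D(K)\}.
\]
The string $A(D_n)$ agrees with $W$ over the intervals $J_s$ with $|s|<n$, and
over each $I_t$ with $|t|=n$ it is a scaled copy of $A(D(K))$.
Thus the $A(D_n)$ converge to~$W$.
Identify $W$ with $W\times\{0\}\subseteq\RR^3$ and put
\[
Z_n=\{(x,p(x)/n):x\in A(D_n)\},\qquad F_K=W\cup\bigcup_{n\ge1}Z_n .
\]
Any two of the strings $W$, $Z_1$, $Z_2$, \dots\ meet only in the origin~$o$.
The space $F_K$ is a one-dimensional continuum in which $\bigcup_nZ_n$ is dense,
and it depends continuously on~$K$.
Deleting the second coordinate maps $F_K$ onto the harmonic fan, with arcs and
points as fibers.
By Lemma~\ref{lem:tree} it is a tree-like $\lambda$-dendroid.

\begin{lemma}\label{lem:fan}
If $K$ is uncountable then $W$ is a retract of~$F_K$.
If $K$ is countable then $W$ is not a continuous image of~$F_K$.
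\end{lemma}

\begin{proof}
Let $K$ be uncountable and take $h:A(D(K))\to W$ from Lemma~\ref{lem:h}.
Define $r_n:A(D_n)\to W$ to be the identity over $J_s$ for $|s|<n$, and a scaled
copy of $h$ over $I_t$ for $|t|=n$.
This map fixes $o$ and moves no point more than $3^{1-n}$.
So the maps $(x,p(x)/n)\mapsto r_n(x)$ and the identity of $W$ combine into a
retraction.

Let $K$ be countable and let $f:F_K\to W$ be a map.
Every $D_n$ is scattered, by Lemma~\ref{lem:scattered}.
Let $G$ be the bead of $W$ that contains $f(o)$ if there is one, and let
$G=\{f(o)\}$ otherwise.
The beads are pairwise disjoint, so Lemma~\ref{lem:small} shows that
$f[Z_n]\subseteq G$ for all~$n$.
By density $f[F_K]\subseteq G\neq W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

We replace the points of a backward orbit of $g$ by continua, by the classical
method of condensation of singularities; see, e.g.,~\cite{Mac}.

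Fix a non-periodic point $z\in Y$ and a metric $d\le1$ on~$Y$.
Choose a map $\gamma:(0,1]\to[0,1]\times[-1,1]$ with
$\bigcap_{\varepsilon>0}\cl\gamma\bigl[(0,\varepsilon]\bigr]=W$;
for instance, run through finer and finer finite chains of points of $W$ along
straight segments.
Identify $F_K$ with $F_K\times\{0\}\subseteq\RR^4$, let $q$ be the last
coordinate on~$\RR^4$, and put
\[
R=\{(\gamma(u),0,u):0<u\le1\},\qquad V=W\cup R,\qquad V_K=F_K\cup R .
\]
Then $V$ is a compactification of the ray $R$ with remainder~$W$, so $W$ is
terminal in~$V$.
Now define
\[
X_K=\bigl\{(y,v_0,v_1,\ldots)\in Y\times V\times V_K\times V_K\times\cdots\ :\
      q(v_n)=d(g^n(y),z)\text{ for all }n\bigr\}.
\]
Note that the factor for $v_0$ is $V$ and not~$V_K$.
Let $X$ be the set of those points of $X_K$ for which all $v_n$ lie in~$V$; it
does not depend on~$K$.
The compact spaces $X_K$ depend continuously on~$K$ because the $F_K$ do.

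Let $\pi:X_K\to Y$ be the projection.
For each $y$ there is at most one $n\ge0$ with $g^n(y)=z$.
Hence $T=\pi^{-1}(z)$ is a copy of~$W$, the fibers over the points $g^{-n}(z)$
with $n\ge1$ are copies of~$F_K$, and all other fibers are single points.

\begin{claim}
The spaces $X_K$ and $X$ are tree-like continua, and $T$ is terminal in~$X_K$.
\claimproof
The projection of $X_K$ onto the coordinates $y,v_0,\ldots,v_n$ is the union of
$n+1$ one-dimensional continua and a copy of an open subset of~$Y$, so it is
one-dimensional.
As $X_K$ is the inverse limit of these projections it has dimension at most one,
and Lemma~\ref{lem:tree} applies.
The same argument works for~$X$.

If a subcontinuum of $X_K$ meets $T$ and its complement then its projection onto
the coordinate $v_0$ meets both $W$ and~$R$, and hence contains~$W$.
For each $w\in W$ exactly one point of $X_K$ has $v_0=w$, and these points make
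up~$T$.
So the subcontinuum contains~$T$.
\end{claim}

The formula $(y,v_0,v_1,\ldots)\mapsto(g(y),v_1,v_2,\ldots)$ defines a self-map
of~$X$, and it has no fixed points because $g$ has none.
If $K$ is uncountable then we extend the retraction from Lemma~\ref{lem:fan} by
the identity on~$R$.
This gives a retraction of $V_K$ onto $V$ that preserves~$q$.
Applying it to every $v_n$ retracts $X_K$ onto~$X$, which proves~(1).

From now on $K$ is countable, and we suppose that $f:X_K\to X_K$ has no fixed
point.

\begin{claim}\label{cl:onto}
The map $\pi\circ f$ is onto.
\claimproof
Otherwise its image $G$ is an arc or a point.
Then $\pi^{-1}[G]$ is a $\lambda$-dendroid, by Lemma~\ref{lem:tree}, and $f$
maps it into itself.
This contradicts Ma\'nka's theorem.
\end{claim}

\begin{claim}\label{cl:fiber}
There is a fiber $F$ of $\pi$ with $T\subseteq f[F]$.
\claimproof
The set $Y_0=\pi[f^{-1}[T]]$ is closed, and it is nonempty by
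Claim~\ref{cl:onto}.
If $Y_0=Y$ then take $x$ with $f(x)\notin T$.
The image of the fiber through $x$ meets $T$ and its complement, so it
contains~$T$.

If $Y_0\neq Y$ then take a component of $Y_0$ and, by boundary bumping, a
strictly larger proper subcontinuum $G$ of~$Y$.
Then $G$ is an arc that meets both $Y_0$ and $Y\setminus Y_0$.
So the image of $\pi^{-1}[G]$ meets $T$ and its complement, and
Lemma~\ref{lem:terminal}(1) provides the fiber.
\end{claim}

The continuum $T$ is not locally connected.
By Lemma~\ref{lem:terminal}(2), with $\mu=p$, we therefore have:
\[
\text{if the image of a map from a string into $X_K$ meets $T$ then it lies in $T$.}
\tag{$*$}
\]
The fiber $F$ from Claim~\ref{cl:fiber} is nondegenerate, so there are two
cases.

If $F=T$ then $f[T]\subseteq T$ by~$(*)$.
As $T$ is a $\lambda$-dendroid, $f$ has a fixed point.

Otherwise $F$ is a copy of~$F_K$, and so a union of strings with the common
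point~$o$.
The image of one of them meets~$T$, hence $f(o)\in T$ by~$(*)$.
Then the images of all of them meet~$T$, and by $(*)$ again $f[F]=T$.
So $W$ is a continuous image of~$F_K$, contrary to Lemma~\ref{lem:fan}.

Both cases are impossible, and this proves~(2).\qed

\section{Locally connected continua}\label{sec:peano}

A locally connected continuum maps onto every other one, so arguments with
terminal subcontinua are of no use here.
We return to necklaces and let cohomology modulo~$2$ do the work of the layers.

\begin{theorem}\label{thm:peano}
There are two-dimensional locally connected continua~$L_K$, depending
continuously on $K\in\cK$, such that $L_K$ has the fixed-point property if and
only if $K$ is countable.
\end{theorem}

\begin{corollary}
The two-dimensional locally connected continua with the fixed-point property
form a complete coanalytic subset of~$\cC(Q)$.\qed
\end{corollary}

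\subsection{The spaces $L_K$}

The plain bead $E$ is now the closed disk in the plane with diameter
$[0,1]\times\{0\}$.
Let $M$ be the wedge of two projective planes, and let $a$ and $b$ be their
standard one-cells.
Let $w:\partial E\to M$ be the loop $aba^{-1}b^{-1}$, which starts at $(0,0)$
and spends a quarter of the circle on each letter.
The special bead $B$ is the mapping cylinder of~$w$, with free end~$\partial E$.
In other words, $B$ is a torus with one hole, with two disks attached along
$a^2$ and~$b^2$.

Let $\theta:B\to E$ collapse the \emph{core} $M$ to the center of~$E$; it is the
identity on $\partial E$ and one-to-one off~$M$.
Using $\theta$ and an embedding of $B/\partial E$ into some $\RR^j$ that sends
the collapsed circle to~$0$, we place $B$ in $E\times\RR^j$ with free end
$\partial E\times\{0\}$.
Identifying $E$ with $E\times\{0\}$, we have two beads in
$[0,1]\times\RR^{j+1}$.

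Reflecting $\partial E$ in the horizontal axis turns $w$ into $bab^{-1}a^{-1}$,
and so does interchanging the two projective planes.
Hence this reflection extends to an involution of~$B$.

Let $S$ be the sphere obtained from $(\RR/2\ZZ)\times[-1,1]$ by collapsing each
boundary circle to a point.
Let $\eta:\RR/2\ZZ\to[0,\frac16]$ be the continuous function whose graph
consists of the upper semicircles of all disks $E_s$ and $E_s+(1,0)$, together
with the two Cantor sets.
The sets
\[
U^+=\{(u,y)\in S:y\ge\eta(u)\}\quad\text{and}\quad
U^-=\{(u,y)\in S:y\le-\eta(u)\}
\]
are closed disks, and we identify them with $U^\pm\times\{0\}$.
With $N_K$ the necklace made from our new beads we put
\[
L_K=N_K\cup U^+\cup U^-\subseteq S\times\RR^j .
\]
Thus $L_K$ is the sphere $S$ with a null sequence of disks replaced by copies
of~$B$.
We have $U^\pm\cap N_K=\partial U^\pm$ and $U^+\cap U^-\subseteq N_K$.

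The continuum $L_K$ depends continuously on~$K$, and it is two-dimensional by
the countable sum theorem.
It is locally connected, being the union of the locally connected continuum
$U^+\cup U^-$ and a null sequence of locally connected continua that meet it.

\subsection{Proof of Theorem~\ref{thm:peano}}

First let $K$ be uncountable.
By its construction the map $\rho$ from Lemma~\ref{lem:rho} sends
$\partial U^+$ and $\partial U^-$ into themselves.
Let $\tau:N_K\to N_K$ act by the reflection on each plain bead, by the
involution on each special bead, and by the identity on the Cantor sets.
Then $\tau\circ\rho$ still maps each string into the other and interchanges
their common points, so it has no fixed points.
It maps $\partial U^+$ into $U^-$ and $\partial U^-$ into~$U^+$.
As disks are absolute retracts it extends to a self-map of $L_K$ that sends
$U^+$ into $U^-$ and $U^-$ into~$U^+$.
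A fixed point of the extension would lie in $U^+\cap U^-\subseteq N_K$, so there
is none.

Now let $K$ be countable and write $L=L_K$.
List the special beads as $P_1,P_2,\ldots$, and let $M_i$ be the core of~$P_i$.
Applying $\theta$ to all $P_i$ with $i>n$ defines a map $\pi_n$ of $L$ onto a
space~$L_n$, and $L$ is the inverse limit of the~$L_n$.
The space $L_n$ is a closed orientable surface $\Sigma_n$ of genus~$n$, with
$2n$ disks attached along the squares of the standard generators $a_i$
and~$b_i$.
The bonding map restricts to a map $\Sigma_{n+1}\to\Sigma_n$ of degree one.

In the obvious cell structure on $L_n$ the two-cell of $\Sigma_n$ has boundary
zero and the other two-cells have boundaries $2a_i$ and~$2b_i$.
Hence $H^1(L_n;\QQ)=0$, the restriction
$H^2(L_n;\ZZ)\to H^2(\Sigma_n;\ZZ)=\ZZ$ is onto with finite kernel, and
$H^1(L_n;\ZZ_2)$ restricts isomorphically both onto $H^1(\Sigma_n;\ZZ_2)$ and
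onto $\bigoplus_{i\le n}H^1(M_i;\ZZ_2)$.
By the continuity of \v Cech cohomology we obtain the following.
\begin{itemize}
\item[(a)] The space $L$ has the rational cohomology of the two-sphere.
  Evaluation on the surfaces $\Sigma_n$ defines a surjection
  $\varepsilon:H^2(L;\ZZ)\to\ZZ$ whose kernel is the torsion subgroup.
\item[(b)] Evaluation also defines $\varepsilon_2:H^2(L;\ZZ_2)\to\ZZ_2$,
  compatible with $\varepsilon$ under reduction modulo~$2$.
  For every nonzero $\xi\in H^1(L;\ZZ_2)$ there is $\zeta$ with
  $\varepsilon_2(\xi\smile\zeta)=1$, by Poincar\'e duality in some~$\Sigma_n$.
\item[(c)] Restriction is an isomorphism of $H^1(L;\ZZ_2)$ onto
  $\bigoplus_iH^1(M_i;\ZZ_2)$, and each summand has dimension two.
\item[(d)] A class in the $i$th summand vanishes on every closed set that is
  disjoint from~$P_i$.
\end{itemize}
To see (d), note that $H^1(B/\partial E;\ZZ_2)$ restricts isomorphically onto
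$H^1(M;\ZZ_2)$, because $w$ is null-homologous.
So by (c) the classes in the $i$th summand are pulled back along the map
$L\to B/\partial E$ that collapses everything outside $P_i$ to a point.

Let $f:L\to L$ be a map.
By (a) there is an integer $\delta$ with
$\varepsilon\circ f^*=\delta\varepsilon$.
Since $L$ is two-dimensional, every class in $H^2(L;\ZZ_2)$ is the reduction of
an integral class.
So we also have $\varepsilon_2\circ f^*=\delta\varepsilon_2$.

\begin{claim}\label{cl:lefschetz}
If $\delta\neq-1$ then $f$ has a fixed point.
\claimproof
We use the coincidence theorem of Eilenberg and Montgomery~\cite{EM}: if
$\varphi$ and $\psi$ map a compact metric space to a compact ANR, the fibers of
$\varphi$ are nonempty and rationally acyclic, and the Lefschetz number of
$\psi_*\varphi_*^{-1}$ in rational \v Cech homology is nonzero, then $\varphi$
and $\psi$ agree at some point.

The fibers of $\pi_n$ are points and copies of~$M$, so they are rationally
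acyclic.
For $\varphi=\pi_n$ and $\psi=\pi_n\circ f$ the Lefschetz number is $1+\delta$.
Hence there is $x_n$ such that $x_n$ and $f(x_n)$ lie in the same fiber
of~$\pi_n$.
The largest diameter of such a fiber tends to zero, so every cluster point of
the $x_n$ is a fixed point.
\end{claim}

\begin{claim}\label{cl:cover}
If $\delta$ is odd then $\Omega_K\subseteq f[\Omega_K]$.
\claimproof
For $\xi$ and $\zeta$ as in (b) we have
$\varepsilon_2(f^*\xi\smile f^*\zeta)=1$.
So $f^*$ is injective on $H^1(L;\ZZ_2)$.

Suppose that $x\in\Omega_K\setminus f[\Omega_K]$ and choose a closed
neighborhood $O$ of $x$ that misses $f[\Omega_K]$.
The set $\Gamma=\{l:f[M_l]\cap O\neq\emptyset\}$ is finite, for otherwise these
$M_l$ would accumulate at a point of $\Omega_K$ whose image lies in~$O$.
On the other hand $P_i\subseteq O$ for infinitely many~$i$.
If $\xi$ is in the summand of such an $i$ then, by~(d), $f^*\xi$ vanishes on
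$M_l$ for all $l\notin\Gamma$.
Thus $f^*$ embeds an infinite-dimensional vector space into
$\bigoplus_{l\in\Gamma}H^1(M_l;\ZZ_2)$, which is absurd.
\end{claim}

If $\delta\neq-1$ then $f$ has a fixed point by Claim~\ref{cl:lefschetz}.
If $\delta=-1$ then it has one by Claim~\ref{cl:cover} and
Lemma~\ref{lem:top}.\qed

\section{Remarks}

Our theorems show that no analytic sufficient condition for the fixed-point
property can account for all cases.

\begin{corollary}
Let $\cA\subseteq\cC(Q)$ be an analytic set of continua with the fixed-point
property.
Then $\cA$ omits a tree-like continuum with the fixed-point property, and also a
two-dimensional locally connected one.
\end{corollary}

\begin{proof}
The set $\{K:X_K\in\cA\}$ is analytic and consists of countable sets, so it does
not contain all countable members of~$\cK$.
The same holds for the~$L_K$.
\end{proof}

\begin{corollary}
No compact metric space with the fixed-point property has, up to homeomorphism,
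all tree-like continua with the fixed-point property among its retracts.
The same holds for two-dimensional locally connected continua.
\end{corollary}

\begin{proof}
Let $Z\subseteq Q$ be compact.
A continuum $A\subseteq Q$ is homeomorphic to a retract of $Z$ if and only if
there are maps $\varphi,\psi:Q\to Q$ such that $\varphi[A]\subseteq Z$,
$\psi[Z]\subseteq A$, and $\psi\circ\varphi$ is the identity on~$A$.
These conditions are closed, so such continua form an analytic set.
If $Z$ has the fixed-point property then so do all of them.
\end{proof}

Theorem~\ref{thm:peano} is sharp in several ways, as one sees from a version of
Klee's proximate fixed-point property~\cite{Kl}.
Fix a metric $d$ on $Q$ and a countable dense set $\Phi$ of self-maps of~$Q$.
Call $A\in\cC(Q)$ \emph{unstable} if there is $n$ such that for every $m$ some
$\varphi\in\Phi$ satisfies
\[
d(\varphi(x),A)<1/m\quad\text{and}\quad d(\varphi(x),x)>1/n
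\qquad\text{for all }x\in A .
\]
This is a Borel condition.
A continuum without the fixed-point property is unstable: extend a fixed-point
free map over $Q$ and approximate it.
Conversely an unstable ANR lacks the fixed-point property: for large $m$ compose
$\varphi$ with a neighborhood retraction.

So among ANRs the fixed-point property is given by a Borel condition.
The same condition works among locally connected continua that are
one-dimensional or planar, because there the fixed-point property implies being
an absolute retract.
In Theorem~\ref{thm:peano} we can therefore neither lower the dimension, nor ask
for plane continua, nor ask for ANRs.

\section{Questions}

Our locally connected examples have a nonzero class in $H^2$, and the proof
depends on torsion in their cohomology.

\begin{question}
Is the fixed-point property complete coanalytic for contractible continua?
For acyclic locally connected continua?
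\end{question}

The fixed-point free maps in Theorem~\ref{thm:tree} begin with a retraction, so
the construction does not decide the following.

\begin{question}
Do the tree-like continua that admit a fixed-point free homeomorphism form a
complete analytic set?
\end{question}

The necklaces of Section~\ref{sec:plane} separate the plane, and our results do
not settle whether every non-separating plane continuum has the fixed-point
property.
Even the following weakening of that problem seems to be open.

\begin{question}
Do the non-separating plane continua with the fixed-point property form a Borel
set?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bec}
H. Becker, \emph{Descriptive set theoretic phenomena in analysis and topology},
Set Theory of the Continuum, Math. Sci. Res. Inst. Publ. 26, Springer, 1992,
1--25.

\bibitem{Be}
D. P. Bellamy, \emph{A tree-like continuum without the fixed-point property},
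Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{Bi}
R. H. Bing, \emph{The elusive fixed point property},
Amer. Math. Monthly \textbf{76} (1969), 119--132.

\bibitem{Bo1}
K. Borsuk, \emph{Einige S\"atze \"uber stetige Streckenbilder},
Fund. Math. \textbf{18} (1932), 198--213.

\bibitem{Bo2}
K. Borsuk, \emph{Sur un continu acyclique qui se laisse transformer
topologiquement en lui m\^eme sans points invariants},
Fund. Math. \textbf{24} (1935), 51--58.

\bibitem{Br}
G. E. Bredon, \emph{Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{CDM}
R. Camerlo, U. B. Darji and A. Marcone,
\emph{Classification problems in continuum theory},
Trans. Amer. Math. Soc. \textbf{357} (2005), 4301--4328.

\bibitem{CC}
J. H. Case and R. E. Chamberlin, \emph{Characterizations of tree-like continua},
Pacific J. Math. \textbf{10} (1960), 73--84.

\bibitem{Da}
U. B. Darji, \emph{Complexity of hereditarily decomposable continua},
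Topology Appl. \textbf{103} (2000), 243--248.

\bibitem{EM}
S. Eilenberg and D. Montgomery,
\emph{Fixed point theorems for multi-valued transformations},
Amer. J. Math. \textbf{68} (1946), 214--222.

\bibitem{FM}
J. B. Fugate and L. Mohler, \emph{A note on fixed points in tree-like continua},
Topology Proc. \textbf{2} (1977), 457--460.

\bibitem{H1}
C. L. Hagopian,
\emph{The fixed-point property for simply connected plane continua},
Trans. Amer. Math. Soc. \textbf{348} (1996), 4525--4548.

\bibitem{H2}
C. L. Hagopian, \emph{An update on the elusive fixed-point property},
Open Problems in Topology II (E. Pearl, ed.), Elsevier, 2007, 263--277.

\bibitem{H3}
C. L. Hagopian, \emph{The plane fixed-point problem}, essay,
\texttt{sites.mst.edu/continua}.

\bibitem{Ke}
A. S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kl}
V. Klee, \emph{Stability of the fixed-point property},
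Colloq. Math. \textbf{8} (1961), 43--46.

\bibitem{Mac}
T. Ma\'ckowiak, \emph{The condensation of singularities in arc-like continua},
Houston J. Math. \textbf{11} (1985), 535--558.

\bibitem{Man}
R. Ma\'nka, \emph{Association and fixed points},
Fund. Math. \textbf{91} (1976), 105--121.

\bibitem{Na}
S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, 1992.

\bibitem{Sh}
R. B. Sher, \emph{Realizing cell-like maps in Euclidean space},
General Topology and Appl. \textbf{2} (1972), 75--89.

\end{thebibliography}

\end{document}
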